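\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
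\newcommand{\CP}{\mathcal{P}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gI}{\mathfrak{I}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\isoto}{\stackrel{\sim}{\longrightarrow}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\KS}{KS}

\begin{document}

\title[Gaps in the cone of minimal weights]{Gaps in the cone of minimal weights of mod $p$ Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a totally real field in which $p$ is unramified. Diamond and Kassaei showed that a mod $p$ Hilbert modular form is divisible by a partial Hasse invariant if its weight lies outside a certain cone. We prove the same divisibility for infinitely many positive weights inside the cone, whenever $p$ is odd and some prime over $p$ has residue degree at least four. Conversely, we show that all weights in the cone with this property lie at bounded distance from three consecutive walls, and that there are none if $p$ is inert and $[F:\QQ]\le 3$. The proofs use partial $\Theta$-operators and the restriction of theta functions to the $p$-torsion of an abelian scheme.
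\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a totally real field $F$ of degree $d>1$ and a prime $p$ unramified in $F$. Dividing a non-zero mod $p$ Hilbert modular form by partial Hasse invariants for as long as possible leaves a form whose weight is called a minimal weight. In answer to a question of Andreatta and Goren \cite{AG}, Diamond and Kassaei \cite{DK1} proved a divisibility theorem which places all minimal weights in an explicit cone. No smaller closed cone will do, since by work of Yang \cite{Y} the weights in its interior are ample. One might therefore expect every positive integral weight in the cone to be a minimal weight. We show that this is false, by extending the divisibility theorem to weights inside the cone (Theorem~\ref{thm:A}). We also prove a converse (Theorem~\ref{thm:B}). For odd $p$ the two results determine the fields for which the theorem of Diamond and Kassaei is optimal in all large weights, and, when $p$ is inert, the order of magnitude of the number of gaps.

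To state the results we need some notation. Fix a polarization module $\gI$. For a sufficiently small ideal $\gn\subset\CO_F$ prime to $p$, let $\Xbar=\Xbar(\gn)$ be the Hilbert modular variety of level $\Gamma(\gn)$ over $\Fpbar$. Let $\BB$ be the set of homomorphisms $\CO_F\to\Fpbar$. The Frobenius automorphism $\sigma$ permutes $\BB$, with one orbit $\BB_\gp$ for each prime $\gp\mid p$, of size the residue degree $f_\gp$. For $\kk=\sum k_\beta\ee_\beta\in\ZZ^\BB$ we write $M_\kk(\gn,\Fpbar)=H^0(\Xbar,\omega^\kk)$ for the space of forms of weight $\kk$. The partial Hasse invariant $H_\beta$ has weight $\hh_\beta=p\ee_{\sigma^{-1}\beta}-\ee_\beta$. Put
\[
s_\beta(\kk)=pk_\beta-k_{\sigma^{-1}\beta},\qquad
C^{\min}=\{\,\kk\in\QQ^\BB \mid s_\beta(\kk)\ge0\text{ for all }\beta\in\BB\,\}.
\]
The main theorem of \cite{DK1} says that every form of weight $\kk$ is divisible by $H_\beta$ if $s_\beta(\kk)<0$. Our main result reaches the same conclusion for weights to which that theorem does not apply.

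\begin{theorem}\label{thm:A}
Let $\kk\in C^{\min}\cap\ZZ^\BB$, and let $\beta\in\BB_\gp$ be such that $p\nmid k_\beta$. Write $s_m=s_{\sigma^m\beta}(\kk)$. Suppose that for some $n$ with $2\le n\le f_\gp-2$ one of the following holds:
\begin{enumerate}
\item $\displaystyle 2p^ns_n+\sum_{m=0}^{n-1}(n-m)p^ms_m<p^{n+1}-2p^n-p-n$;
\item $p=2$, $n\ge3$, $s_0$ is even, $s_{n-1}=s_n=0$, and $\sum_{m=0}^{n-1}(n-m)2^ms_m<2^n-2$.
\end{enumerate}
Then for every $\gn$, multiplication by $H_\beta$ is an isomorphism
\[
M_{\kk-\hh_\beta}(\gn,\Fpbar)\ \isoto\ M_\kk(\gn,\Fpbar).
\]
\end{theorem}

For example, let $p$ be odd and inert in a quartic field. For every $a\ge1$, all forms of weight
\begin{equation}\label{eq:example}
(k_{\sigma^2\beta},k_{\sigma\beta},k_\beta,k_{\sigma^{-1}\beta})=(a,\ ap,\ ap^2-1,\ ap^3-p)
\end{equation}
are divisible by $H_\beta$; here $(s_0,s_1,s_2)=(0,1,0)$. If $p\ge5$, the theorem also applies when $(s_0,s_1,s_2)=(1,1,1)$, and hence to infinitely many ample weights.

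Call $\kk\in C^{\min}\cap\ZZ^\BB$ \emph{exceptional} if it is not the minimal weight of a non-zero form of any level prime to $p$. The weights in Theorem~\ref{thm:A} are exceptional, and they lie near three consecutive walls of $C^{\min}$. The converse says that exceptional weights occur nowhere else.

\begin{theorem}\label{thm:B}
\begin{enumerate}
\item There is an integer $N$ with the following property: if $\kk$ is exceptional, then for some $\beta\in\BB$ the numbers $s_\beta(\kk)$, $s_{\sigma\beta}(\kk)$ and $s_{\sigma^2\beta}(\kk)$ are all less than $N$.
\item If $p$ is inert in $F$ and $d\le3$, then there are no exceptional weights.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:A}
Suppose that $p$ is odd. There are exceptional weights $\kk$ with $\min_\beta k_\beta$ arbitrarily large if and only if $f_\gp\ge4$ for some $\gp\mid p$.
\end{corollary}

\begin{corollary}\label{cor:B}
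Suppose that $p$ is odd and inert in $F$. If $d\le3$, then the set of minimal weights is $C^{\min}\cap\ZZ^\BB$. If $d\ge4$, then for large $T$ the number of exceptional weights with all entries at most $T$ lies between two positive constant multiples of $T^{d-3}$.
\end{corollary}

These results fall short of a complete list of the exceptional weights (see Proposition~\ref{prop:variant}), and $N$ is not explicit. For $p=2$ we find exceptional weights with arbitrarily large entries if $\max f_\gp\ge5$, and none if $\max f_\gp\le3$; the case $\max f_\gp=4$ remains open.

The theorem of \cite{DK1} has been extended to ramified primes in \cite{DK2}, and it has analogues for Goren--Oort strata \cite{DK3} and for some other Shimura varieties \cite{GK}. The closest earlier restrictions inside $C^{\min}$ are the positivity results of Deo, Dimitrov and Wiese \cite{DDW} and of Diamond \cite[Theorem~D]{D}. They concern weights with an entry equal to zero, and Diamond's proof also uses partial $\Theta$-operators. Our proof of Theorem~\ref{thm:A} is a several-variable version of the $\Theta$-cycle arguments of Tate and Jochnowitz \cite{J}. We use \cite{DK1} to show that a suitable derivative of a form vanishes to order two along the divisor of $H_\beta$, and compare this with the relation between $\Theta_\alpha^p$ and $\Theta_{\sigma\alpha}$. For Theorem~\ref{thm:B} we construct forms of small weight from the classical theta functions of a binary quadratic form, and pass to large weights using Yang's theorem.

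\section{Hilbert modular forms in characteristic $p$}\label{sec:HMF}

By a \emph{level} we mean a non-zero ideal $\gn\subset\CO_F$ which is prime to $p$ and divisible by an integer greater than $3$. As in \cite[\S2]{DK1}, the scheme $\Xbar(\gn)$ classifies $\gI$-polarized abelian schemes of dimension $d$ with real multiplication by $\CO_F$ and a trivialization of the $\gn$-torsion. It is smooth of dimension $d$ over $\Fpbar$, and the maps $\Xbar(\gn')\to\Xbar(\gn)$ for $\gn'\subset\gn$ are finite, \'etale and surjective. Let $A$ be the universal abelian scheme. We fix an $\CO_F$-linear polarization of $A$ of degree prime to $p$. The sheaf of invariant differentials of $A$ is a sum $\bigoplus_\beta\omega_\beta$ of line bundles, and we put
\[
\omega^\kk=\bigotimes_\beta\omega_\beta^{k_\beta},\qquad \lambda=\bigotimes_\beta\omega_\beta.
\]

The form $H_\beta$ is the $\beta$-component of the map on differentials induced by $\Ver:A^{(p)}\to A$. Its divisor $Z_\beta$ is smooth and proper, and meets every component of $\Xbar$. Distinct $Z_\beta$ have no common component (see \cite{GO}). For a form $f$ of weight $\kk$, let $v_\beta(f)$ be the largest $v$ such that $H_\beta^v$ divides $f$, with $v_\beta(0)=\infty$. Multiplication by $H_\alpha$ does not change $v_\beta$ if $\alpha\ne\beta$. The \emph{minimal weight}, or filtration, of $f\neq0$ is
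\[
\Phi(f)=\kk-\sum_\beta v_\beta(f)\hh_\beta.
\]
A vector space over $\Fpbar$ is not a finite union of proper subspaces. Hence $\kk$ is the minimal weight of a form of level $\gn$ if and only if, for each $\beta$, some element of $M_\kk(\gn,\Fpbar)$ is not divisible by $H_\beta$. This is so in particular if $\omega^\kk$ is globally generated.

The $\hh_\beta$ form a basis of $\QQ^\BB$, in which the elements of $C^{\min}$ have non-negative coordinates. We will use the following two results.

\begin{theorem}[Diamond--Kassaei {\cite[Theorem~5.1]{DK1}}]\label{thm:DK}
If $s_\beta(\kk)<0$, then every form of weight $\kk$ is divisible by $H_\beta$. Consequently $\Phi(f)\in C^{\min}$ for all $f\ne0$.
\end{theorem}

\begin{theorem}[Yang {\cite[Theorem~2]{Y}}]\label{thm:Y}
If $s_\beta(\kk)>0$ for all $\beta$, then $\omega^\kk$ is ample. Consequently, if $\kk\in C^{\min}\cap\ZZ^\BB$, then $\omega^\kk$ has non-negative degree on every complete curve in $\Xbar$.
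\end{theorem}

The second of these was conjectured by Tian and Xiao \cite{TX}. We need it only for Theorem~\ref{thm:B}(1).

Whenever an element $\beta\in\BB_\gp$ has been fixed, an integer subscript $m$ will stand for $\sigma^m\beta$. Thus $s_m(\kk)=pk_m-k_{m-1}$ and $\hh_m=p\ee_{m-1}-\ee_m$. For $2\le n\le f_\gp-2$, define
\begin{equation}\label{eq:ell}
\ell(\kk)=\sum_{m=0}^{n-1}(n-m)p^ms_m(\kk)=\sum_{m=0}^{n-1}p^{m+1}k_m-nk_{-1}.
\end{equation}

\begin{lemma}\label{lem:ell}
If $g$ is a non-zero form of weight $\kk'$, then
\[
p(n+1)\,v_0(g)\ \ge\ p^{n+1}v_n(g)+n\,v_{-1}(g)-\ell(\kk').
\]
\end{lemma}

\begin{proof}
The indices $-1,0,\dots,n$ are distinct modulo $f_\gp$. The second expression in \eqref{eq:ell} therefore gives
\[
\ell(\hh_0)=-p(n+1),\qquad \ell(\hh_n)=p^{n+1},\qquad \ell(\hh_{-1})=n,
\]
and $\ell(\hh_\alpha)=0$ for all other $\alpha\in\BB$. The assertion is thus that $\ell(\Phi(g))\ge0$. This follows from the first expression and Theorem~\ref{thm:DK}.
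\end{proof}

\section{Partial $\Theta$-operators}\label{sec:Theta}

In this section we recall the partial $\Theta$-operators, and prove two lemmas about their effect on the orders $v_\beta$. The operators were introduced in \cite{AG}; see \cite[\S\S8--9]{DS} and \cite{D} for the form in which we use them.

Fix a generator of $\gI/p\gI$, and let $\KS_\beta:\Omega^1_{\Xbar}\to\omega_\beta^2$ be the components of the Kodaira--Spencer isomorphism. In terms of local bases $y_\alpha$ of the $\omega_\alpha$, write $H_\alpha=\eta_\alpha\,y_{\sigma^{-1}\alpha}^py_\alpha^{-1}$. If $f=\varphi\prod y_\alpha^{k_\alpha}$ is a form of weight $\kk$, then
\[
\Theta_\beta f=H_\beta\cdot\KS_\beta\Bigl(d\varphi+\varphi\sum_\alpha k_\alpha\frac{d\eta_\alpha}{\eta_\alpha}\Bigr)\prod_\alpha y_\alpha^{k_\alpha}.
\]
Along $Z_\alpha$, the section $\KS_\beta(d\eta_\alpha)$ vanishes if $\alpha\neq\beta$, and is invertible if $\alpha=\beta$. The operators have the following properties.
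\begin{itemize}
\item $\Theta_\beta f$ is a form of weight $\kk+\bt_\beta$, where $\bt_\beta=p\ee_{\sigma^{-1}\beta}+\ee_\beta=\hh_\beta+2\ee_\beta$.
\item $\Theta_\beta$ commutes with multiplication by each $H_\alpha$. In particular it does not decrease any $v_\alpha$.
\item $H_\beta$ divides $\Theta_\beta f$ if and only if $H_\beta$ divides $f$ or $p\mid k_\beta$ (\cite[Theorem~8.2.2]{DS}).
\item On $q$-expansions, normalized so that those of the $H_\alpha$ equal $1$, the operator $\Theta_\beta$ multiplies the coefficient of $q^\nu$ by $\beta(\nu)$.
\end{itemize}
By the last property and the $q$-expansion principle, the $\Theta_\beta$ commute with each other and satisfy
\begin{equation}\label{eq:power}
\Theta_\beta^p=H_\beta^p\,H_{\sigma\beta}\,\Theta_{\sigma\beta},
\end{equation}
since both sides raise the weight by $p\bt_\beta$. Applying the third property to $f/H_\beta^{v_\beta(f)}$, we see that for $f\neq0$,
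\begin{equation}\label{eq:order}
v_\beta(\Theta_\beta f)=v_\beta(f)\qquad\text{if }p\nmid k_\beta+v_\beta(f).
\end{equation}

The first lemma is the analogue of the first drop in a classical $\Theta$-cycle \cite{J}.

\begin{lemma}\label{lem:drop}
Let $f$ be a form of weight $\kk$, and suppose that $k_\alpha+b\equiv1\bmod p$, where $1\le b\le p-1$. Then $\Theta_\alpha^bf=H_\alpha^b\,g$ for a form $g$ of weight $\kk+2b\ee_\alpha$.
\end{lemma}

\begin{proof}
Suppose that $v=v_\alpha(\Theta_\alpha^bf)$ is less than $b$. The $\alpha$-entry of the weight of $\Theta_\alpha^{b+j}f$ is congruent to $1+j$ modulo $p$, and $1\le 1+j+v\le p-1$ for $0\le j\le p-b-1$. Applying \eqref{eq:order} for each such $j$ in turn gives $v_\alpha(\Theta_\alpha^pf)=v<p$. This contradicts \eqref{eq:power}.
\end{proof}

\begin{lemma}\label{lem:cycle}
Let $\beta\in\BB_\gp$ with $f_\gp>1$, and let $f$ be a form. Let
\[
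g=\Bigl(\prod_{\alpha\in\BB_\gp-\{\beta\}}\Theta_\alpha^{m_\alpha}\Bigr)f,\qquad 0\le m_\alpha\le p-1.
\]
Then $v_\beta(g)\le v_\beta(\Theta_\beta f)+1$.
\end{lemma}

\begin{proof}
Put $r=f_\gp-1$. Using \eqref{eq:power} for the indices $1,\dots,r$ in succession, we obtain
\[
\Theta_1^p\,\Theta_2^{p-1}\cdots\Theta_r^{p-1}f=\Bigl(\prod_{m=1}^{r}H_m^pH_{m+1}\Bigr)\Theta_0f.
\]
The factor $H_0=H_{r+1}$ occurs exactly once in the product, so the value of $v_0$ on the right side is $v_0(\Theta_0f)+1$. The left side arises from $g$ by applying further $\Theta$-operators, and these do not decrease $v_0$.
\end{proof}

\section{Theta functions and global generation}\label{sec:gg}

This section supplies the forms needed for Theorem~\ref{thm:B}. It is not used in the proof of Theorem~\ref{thm:A}. If $G$ is a finite flat group scheme, we regard $\CO_G$ as a vector bundle on the base.

\begin{lemma}\label{lem:theta}
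There is a level $\gn$ such that $\lambda\otimes\CO_{A[p]}$ is globally generated on $\Xbar(\gn)$.
\end{lemma}

\begin{proof}
Given an integer prime to $p$, we can choose $\gn$ so that $A$ admits a prime-to-$p$ isogeny to a principally polarized abelian scheme with a symplectic structure of that level. The isogeny changes neither $\lambda$ nor $A[p]$. It is therefore enough to prove the statement on a Siegel moduli scheme of some level prime to $p$. For the rest of the proof, $A$ denotes the universal principally polarized abelian scheme of dimension $d$, and $\lambda$ its Hodge line bundle.

Let $\CP$ be the rigidified Poincar\'e bundle on $B=A\times A$, and let $x,y:B\to A$ be the projections. Put
\[
L=(x,x)^*\CP\otimes(x,y)^*\CP\otimes(py,y)^*\CP.
\]
The restriction of $L$ to $0\times A[p]$ is trivial. Moreover $L$ is relatively ample, since the associated map $B\to B^\vee$ is given by the positive definite matrix $\left(\begin{smallmatrix}2&1\\1&2p\end{smallmatrix}\right)$. Let $\pi$ be the structure map of $B$. As the moduli stack is of finite type, we can choose $c\ge 1$ prime to $p$ such that the restriction map $\pi_*L^c\to\CO_{A[p]}$ is surjective. Put
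\[
Q=c\begin{pmatrix}2&1\\1&2p\end{pmatrix},\qquad M=c(4p-1).
\]
Let $S$ be the Siegel moduli scheme of symplectic level $M^2$ over $W(\Fpbar)$. It is smooth with geometrically irreducible fibres \cite[IV.5.10]{FC}. We will show that $\CE=\lambda\otimes\pi_*L^c$ is a trivial bundle on $S$, which proves the lemma.

Over $\CC$, a basis of each fibre of $\pi_*L^c$ is given by the theta functions
\[
\sum_{V\in U+\mathrm{M}_{2,d}(\ZZ)}\exp\bigl(\pi i\operatorname{tr}(V^tQV\tau+2V^tQz)\bigr),
\qquad U\in Q^{-1}\mathrm{M}_{2,d}(\ZZ)/\mathrm{M}_{2,d}(\ZZ),
\]
where $\tau$ lies in the Siegel upper half-space and $z\in\mathrm{M}_{2,d}(\CC)$. Both $Q$ and $MQ^{-1}$ are even integral matrices of size two. By the classical transformation law, these functions are therefore Jacobi forms of weight one, index $Q/2$ and trivial character for the principal congruence subgroup of level $M$ (see \cite[Chapter~1]{AZ} and \cite[\S3]{Z}). Thus $\CE$ is trivial on the generic fibre of $S$.

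Let $w=(w_1,w_2)$ be a section of the kernel of $Q$ on $B$. Then $Mw=0$, and $w=Mw'$ for some $w'\in B(S)$. Each $(w_i,w_j)^*\CP\cong(w_i',Mw_j)^*\CP$ is trivial, and hence so is $w^*L$. It follows that translation by $w$ lifts to $L^c$, and so induces an automorphism $u_w$ of $\CE$. These automorphisms act irreducibly on each geometric fibre of $\CE$, by \cite[\S1, Theorem~2]{M}.

Rescaling a non-zero section on the generic fibre, we obtain $\vartheta\in H^0(S,\CE)$ which is non-zero at the generic point of the special fibre. Some of the sections $u_w\vartheta$ form a basis of $\CE$ at that point. Let $\delta\in H^0(S,\det\CE)$ be their determinant. On the generic fibre $\det\CE$ is trivial, and all regular functions are constant by Koecher's principle, so $\delta$ has no zeros there. Hence the divisor of $\delta$ is empty, and $\CE$ is trivial.
\end{proof}

For the rest of this section we fix a level $\gn$ as in Lemma~\ref{lem:theta}.

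\begin{definition}
For $k\in\ZZ$, let $\langle k\rangle$ be the element of $\{1,\dots,p\}$ congruent to $k$ modulo $p$. We say that $\kk\in\ZZ^\BB$ is \emph{basic} if
\[
1\le k_{\sigma^{-1}\beta}\le p\langle k_\beta\rangle\qquad\text{for all }\beta\in\BB.
\]
\end{definition}

Basic weights lie in $C^{\min}$. Note that the upper bound holds automatically if $k_{\sigma^{-1}\beta}\le p$.

\begin{proposition}\label{prop:basic}
If $\kk$ is basic, then $\omega^\kk$ is globally generated on $\Xbar(\gn)$.
\end{proposition}

\begin{proof}
Put $b_\beta=\langle k_\beta\rangle-1$. The hypothesis means that
\[
\kk=\sum_\beta(1+b_\beta)\ee_\beta+\sum_\beta pm_\beta\,\ee_{\sigma^{-1}\beta},\qquad 0\le m_\beta\le b_\beta\le p-1.
\]
Consider the exact sequence of finite flat group schemes
\[
0\longrightarrow K\longrightarrow E\stackrel{\Ver}{\longrightarrow}G\longrightarrow0,
\]
where $E=A^{(p)}[p]$, $K=\ker(\Ver)$ and $G=\ker(\Fr:A\to A^{(p)})$. Pulling back Lemma~\ref{lem:theta} by the absolute Frobenius shows that $\lambda^p\otimes\CO_E$ is globally generated. The polarization identifies $E$ with its Cartier dual $E^D$, so the vector bundle $\CO_E$ is self-dual. It is therefore enough to construct a nowhere vanishing map
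\begin{equation}\label{eq:line}
\lambda^p\otimes\omega^{-\kk}\longrightarrow\CO_E,
\end{equation}
since its dual exhibits $\omega^\kk$ as a quotient of $\lambda^p\otimes\CO_E$.

We view $\CO_G$ as a subalgebra of $\CO_E$. Let $\CI$ be its augmentation ideal. The associated graded algebra is locally $\CO_{\Xbar}[z_\beta]_{\beta\in\BB}/(z_\beta^p)$, where $z_\beta$ is a basis of $\omega_\beta\subset\CI/\CI^2$. In particular $\CI^{d(p-1)}\cong\lambda^{p-1}$; let $\phi$ be a local basis. Let $D_\beta$ be a local basis of $\Lie(G)_\beta=\omega_\beta^{-1}$. The $D_\beta$ act on $\CO_G$ as commuting $\CO_{\Xbar}$-linear derivations, and induce unit multiples of $\partial/\partial z_\beta$ on the graded algebra. Finally, let $\xi_\beta\in\CO_E$ be a local basis of
\[
\mathcal{H}om(E,\Ga)_\beta=\Lie(E^D)_\beta\cong\Lie(A^{(p)})_\beta=\omega_{\sigma^{-1}\beta}^{-p}.
\]
The element
\[
\psi=\prod_\beta\xi_\beta^{m_\beta}\cdot\Bigl(\prod_\beta D_\beta^{b_\beta}\Bigr)(\phi)
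\]
of $\CO_E$ is homogeneous in each of the chosen bases, so it defines a map \eqref{eq:line}.

We check that $\psi$ is non-zero in the fibre at a closed point $x$. Let $\Sigma=\{\beta\mid H_\beta(x)=0\}$. Under the polarization, the Cartier dual of the inclusion $K\subset E$ is $\Ver:E\to G$. Hence $\xi_\beta|_K=H_\beta(x)\zeta_\beta$, where the $\zeta_\beta$ form a basis of $\Lie(K^D)$. As $K^D$ has height one, $\CO_K$ is the restricted enveloping algebra of $\Lie(K^D)$. The monomials in the $\zeta_\beta$ with exponents less than $p$ therefore form a basis of $\CO_K$. It follows that
\[
\psi_1=\prod_{\beta\notin\Sigma}\xi_\beta^{m_\beta}
\]
has non-zero image in $\CO_K=\CO_E/\CI\CO_E$. Since $\CO_E$ is free over the local ring $\CO_G$, the element $\psi_1$ is part of an $\CO_G$-basis.

If $\beta\in\Sigma$, then $\xi_\beta$ comes from a non-zero homomorphism $G\to\Ga$. Its differential is non-zero because $G$ has height one, and lies in $\omega_\beta$ by $\CO_F$-equivariance. Thus $\psi=\psi_1\psi_2$, where $\psi_2\in\CO_G$ has as leading term a non-zero multiple of
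\[
\prod_{\beta\in\Sigma}z_\beta^{p-1-b_\beta+m_\beta}\prod_{\beta\notin\Sigma}z_\beta^{p-1-b_\beta}.
\]
All the exponents are less than $p$, since $m_\beta\le b_\beta$. So $\psi_2\ne0$, and hence $\psi\ne0$.
\end{proof}

We next treat weights which are close to at most two walls, these being consecutive.

\begin{lemma}\label{lem:face}
Let $\beta\in\BB_\gp$ and $J=\{\sigma\beta,\dots,\sigma^r\beta\}$, where $0\le r\le2$ and $r<f_\gp$. Let $(\kk^{(i)})_{i\ge1}$ be a sequence in $\ZZ^\BB$ such that $s_\alpha(\kk^{(i)})$ is a non-negative constant for each $\alpha\in J$, and tends to infinity for each $\alpha\notin J$. Then $\omega^{\kk^{(i)}}$ is globally generated on $\Xbar(\gn)$ for all large $i$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of $\kk\in\ZZ^\BB$ with $s_\alpha(\kk)=0$ for all $\alpha\in J$. Let $\ba$ be the weight with entry $p^{r-m}$ at $\sigma^m\beta$ for $0\le m\le r$, and entry $1$ elsewhere. The weights $\ba$ and $\ba+\ee_\alpha$, for $\alpha\notin J\cup\{\beta\}$, are basic and form a basis $\mathcal{B}$ of $\Gamma$. For $1\le j\le r$, the weight
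\[
\ba-\sum_{m=0}^{j-1}p^{j-1-m}\ee_m
\]
is also basic. (Its entries at $\sigma^r\beta,\dots,\beta$ are $(1,p-1)$ if $r=1$, and $(1,p,p^2-1)$ or $(1,p-1,p^2-p)$ if $r=2$.) It has $s_j=1$, and $s_\alpha=0$ for any other $\alpha\in J$.

Choose $M\geq 1$ with $M\ZZ^\BB\subset\sum\ZZ\hh_\alpha$. The $\kk^{(i)}$ lie in one coset of $\Gamma$, hence in finitely many cosets of $M\Gamma$. By the preceding paragraph, each of these contains a sum of basic weights. In view of Proposition~\ref{prop:basic}, it suffices to show that $\omega^\bl$ is globally generated for $\bl\in M\Gamma$, provided that $s_\alpha(\bl)$ is large enough for all $\alpha\notin J$.

Let $X^*$ be the minimal compactification of $\Xbar$. It is normal and projective, and $X^*-\Xbar$ is a finite set of cusps \cite{C}. The $Z_\alpha$ are proper, so they are Cartier divisors on $X^*$ avoiding the cusps. For $\bl=\sum n_\alpha\hh_\alpha\in M\Gamma$, the line bundle $\CL_\bl=\CO(\sum n_\alpha Z_\alpha)$ on $X^*$ extends $\omega^\bl$. If $\bl\in C^{\min}$, then $\CL_\bl$ is nef. Indeed all $n_\alpha\ge0$, which deals with curves not contained in any $Z_\alpha$, and Theorem~\ref{thm:Y} deals with the others.

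For $\bw\in\mathcal{B}$, the bundle $\CL_{M\bw}$ is globally generated. On $\Xbar$ this follows from Proposition~\ref{prop:basic}, since sections extend over the cusps by normality. At the cusps it follows from $n_\alpha\ge0$. Let $\rho:X^*\to Y$ be the map onto the image of $X^*$ in the product of the resulting projective spaces. Since $\mathcal{B}$ is a basis of $\Gamma$, we have $\CL_\bl\cong\rho^*\CM_\bl$ for line bundles $\CM_\bl$ on $Y$ depending additively on $\bl\in M\Gamma$. If $\bl_0=M\sum_{\bw\in\mathcal{B}}\bw$, then $\CM_{\bl_0}$ is very ample. As $\rho$ is surjective, $\CM_\bl$ is nef whenever $\bl\in C^{\min}$.

By Fujita's vanishing theorem \cite{F} and Castelnuovo--Mumford regularity, there is an integer $c$ such that the tensor product of $\CM_{c\bl_0}$ with any nef line bundle on $Y$ is globally generated. Therefore $\omega^\bl$ is globally generated as soon as $\bl-c\bl_0\in C^{\min}$, which is what we needed.
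\end{proof}

\section{The Main Theorem}\label{sec:main}

We first prove the divisibility theorem, then its converse, and finally the corollaries.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Multiplication by $H_0=H_\beta$ is injective. Suppose that $f\in M_\kk(\gn,\Fpbar)$ is not divisible by $H_0$. Since $p\nmid k_0$, we have $v_0(\Theta_0f)=0$. Every form $g$ as in Lemma~\ref{lem:cycle} is therefore non-zero and satisfies $v_0(g)\le1$. In each of the two cases we exhibit such a $g$ with $v_0(g)\ge2$.

\medskip

Case (1). Put $b=s_n+1$. As all $s_m\ge0$, the hypothesis implies that $1\le b<p/2$. Also $k_{n-1}+b=pk_n+1$. By Lemma~\ref{lem:drop}, we have $\Theta_{n-1}^bf=H_{n-1}^bg_1$, where $g_1$ has weight $\kk+2b\ee_{n-1}$. Since
\[
s_n(\kk+2b\ee_{n-1})=s_n-2b<0,
\]
Theorem~\ref{thm:DK} shows that $H_n$ divides $g_1$. Hence $H_n$ divides
\[
g=\Theta_{-1}^{p-1}\Theta_{n-1}^bf.
\]
This form is of the type considered in Lemma~\ref{lem:cycle}, because $-1$, $0$ and $n-1$ are distinct modulo $f_\gp$. Its weight is $\kk+b\bt_{n-1}+(p-1)\bt_{-1}$, and \eqref{eq:ell} gives $\ell(\bt_{n-1})=2p^n$ and $\ell(\bt_{-1})=-n$. By Lemma~\ref{lem:ell},
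\begin{equation}\label{eq:bound}
p(n+1)\,v_0(g)\ \ge\ p^{n+1}-2(s_n+1)p^n-\ell(\kk)+n(p-1).
\end{equation}
By hypothesis the right side exceeds $p+n+n(p-1)=p(n+1)$. Thus $v_0(g)\ge2$.

\medskip

Case (2). Here $k_{n-2}=2k_{n-1}$ is even, so $\Theta_{n-2}f=H_{n-2}g_1$, where $g_1$ has weight $\kk+2\ee_{n-2}$. The value of $s_{n-1}$ on this weight is $-2$, so $g_1=H_{n-1}g_2$ by Theorem~\ref{thm:DK}. The weight of $g_2$ is $\kk+\ee_{n-1}$, on which $s_n$ takes the value $-1$, so $H_n$ divides $g_2$. Furthermore $k_{-1}=2k_0-s_0$ is even, so $H_{-1}$ divides $\Theta_{-1}f$. Thus both $H_n$ and $H_{-1}$ divide
\[
g=\Theta_{-1}\Theta_{n-2}f.
\]
This form is of the required type because $n\ge3$. We have $\ell(\bt_{n-2})=2^n$ and $\ell(\bt_{-1})=-n$, so Lemma~\ref{lem:ell} gives
\[
2(n+1)\,v_0(g)\ \ge\ 2^{n+1}+n-\bigl(\ell(\kk)+2^n-n\bigr)\ >\ 2(n+1).
\]
Again $v_0(g)\ge2$, and the proof is complete.
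\end{proof}

For $n=2$, the leading term $p^3$ of the bound in (1) cannot be improved. To see this, take $(k_2,k_1,k_0,k_{-1})=(1,p,p-1,p^2-p)$ and all other entries equal to $1$. This weight is basic, hence a minimal weight. It has $p\nmid k_0$, and the left side of (1) equals $p^3-p^2+p$.

The same argument gives some information when $p\mid k_\beta$. For $p\ge11$ the following variant applies to weights with $(s_0,s_1,s_2)=(0,0,1)$, and shows that Theorem~\ref{thm:A} does not account for all exceptional weights.

\begin{proposition}\label{prop:variant}
Let $\beta\in\BB_\gp$ with $f_\gp\ge4$, and let $\kk\in C^{\min}\cap\ZZ^\BB$. Suppose that $s_2\ge1$ and
\[
2p^2s_2+4ps_1+2s_0<p^3-5p^2-p-2.
\]
Then every form $f$ of weight $\kk$ is divisible by $H_{\sigma\beta}$.
\end{proposition}

\begin{proof}
Define $g$ as in Case (1), with $n=2$. The inequality \eqref{eq:bound} holds without any assumption on $k_0$ (trivially so if $g=0$), and now gives $v_0(g)>s_1+p+1$. By Lemma~\ref{lem:cycle} we have $v_0(\Theta_0f)>s_1+p$. Since $\Theta_0^pf=H_0^pH_1\Theta_1f$, it follows that $v_0(\Theta_1f)>s_1$. On the weight of $\Theta_1f/H_0^{s_1+1}$, the function $s_{\sigma\beta}$ takes the value $-1$. So $H_1$ divides $\Theta_1f$ by Theorem~\ref{thm:DK}. As $k_1\equiv-s_2\not\equiv0\bmod p$, we conclude that $H_1$ divides $f$.
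\end{proof}

We turn to the converse. The proof shows that all the forms required can be found at a single level.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\gn$ be as in Lemma~\ref{lem:theta}.

(1) Suppose that there is no such $N$. Then there is a sequence of exceptional weights $\kk^{(i)}$ such that
\[
\max\bigl(s_\beta(\kk^{(i)}),\,s_{\sigma\beta}(\kk^{(i)}),\,s_{\sigma^2\beta}(\kk^{(i)})\bigr)\longrightarrow\infty\qquad\text{for every }\beta\in\BB.
\]
Passing to a subsequence, we may assume that one partial Hasse invariant $H_\gamma$ divides every element of every $M_{\kk^{(i)}}(\gn,\Fpbar)$. We may also assume that each sequence $s_\alpha(\kk^{(i)})$ is either constant or tends to infinity. Let $I$ be the set of $\alpha$ for which it is constant.

The set $I$ contains no subset $\{\beta,\sigma\beta,\sigma^2\beta\}$, and in particular no orbit $\BB_\gp$. It is therefore a disjoint union of strings $\{\sigma\beta,\dots,\sigma^r\beta\}$, with $r\in\{1,2\}$ and $\beta,\sigma^{r+1}\beta\notin I$. To such a string we attach the weight
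\[
\sum_{m=1}^rp^{r-m}\hh_{\sigma^m\beta}=p^r\ee_\beta-\ee_{\sigma^r\beta}.
\]
On this weight $s_\alpha$ is negative if $\alpha$ is in the string, and zero for all other $\alpha\in I$. Let $J$ be the string containing $\gamma$, or the empty set if $\gamma\notin I$. Let $\bw$ be the sum of the weights attached to the strings other than $J$.

If the positive integers $c_i$ tend to infinity slowly enough, then the sequence $\kk^{(i)}-c_i\bw$ and the set $J$ satisfy the hypotheses of Lemma~\ref{lem:face}. For large $i$ there is thus a form of weight $\kk^{(i)}-c_i\bw$ which is not divisible by $H_\gamma$. Now $c_i\bw$ is the weight of a product of partial Hasse invariants other than $H_\gamma$. Multiplying by this product gives a form of weight $\kk^{(i)}$ which is not divisible by $H_\gamma$, a contradiction.

(2) By Proposition~\ref{prop:basic}, it suffices to write each non-zero $\kk\in C^{\min}\cap\ZZ^\BB$ as a sum of basic weights. Since $p$ is inert, all entries of $\kk$ are positive. List them in the order $\beta,\sigma^{-1}\beta,\dots$, where $k_\beta$ is the least entry.

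If $d=2$, then $\kk=(a,b)$ with $a\le b\le pa$. Hence $b=b_1+\dots+b_a$ with $1\le b_j\le p$, and $\kk$ is the sum of the basic weights $(1,b_j)$.

If $d=3$, then $\kk=(a,b,c)$ with $a\le b\le pa$ and $a\le c\le pb$. Choose the $b_j$ as before. We can then write $c=c_1+\dots+c_a$ with $1\le c_j\le pb_j$, and $\kk$ is the sum of the basic weights $(1,b_j,c_j)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
Suppose that $f_\gp\ge4$, and let $\beta\in\BB_\gp$ and $a\ge1$. Any integral weight which satisfies \eqref{eq:example} and has its remaining entries in $[a,pa]$ lies in $C^{\min}$. It is exceptional by Theorem~\ref{thm:A} with $n=2$, since $p<p^3-2p^2-p-2$ for $p\ge3$. Its least entry is $a$.

Suppose instead that all $f_\gp\le3$, and let $\kk$ be exceptional. By Theorem~\ref{thm:B} there is a prime $\gp$ such that $s_\alpha(\kk)<N$ for all $\alpha\in\BB_\gp$. Hence
\[
(p-1)\sum_{\alpha\in\BB_\gp}k_\alpha=\sum_{\alpha\in\BB_\gp}s_\alpha(\kk)<3N,
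\]
and the least entry of $\kk$ is bounded.
\end{proof}

The second half of this proof is valid for $p=2$. If $p=2$ and $f_\gp\ge5$, the first half also goes through, using Theorem~\ref{thm:A}(2) with $n=3$ and $(k_3,k_2,k_1,k_0,k_{-1})=(a,2a,4a,8a-1,16a-2)$.

\begin{proof}[Proof of Corollary~\ref{cor:B}]
The case $d\le3$ follows from Theorems~\ref{thm:DK} and~\ref{thm:B}(2). Let $d\ge4$. A weight in $C^{\min}$ with entries at most $T$ is determined by the $d$ integers $s_\alpha(\kk)\in[0,pT]$. If it is exceptional, then three consecutive ones are less than $N$. So there are at most $dN^3(pT+1)^{d-3}$ such weights. On the other hand, the proof of Corollary~\ref{cor:A} provides at least $a^{d-4}$ of them for each $a\le T/p^3$. Summing over $a$ gives the lower bound.
\end{proof}

\begin{thebibliography}{DDW}

\bibitem[AG]{AG} F.~Andreatta and E.~Z.~Goren, \emph{Hilbert modular forms: mod $p$ and $p$-adic aspects}, Mem. Amer. Math. Soc. \textbf{173} (2005), no.~819.

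\bibitem[AZ]{AZ} A.~N.~Andrianov and V.~G.~Zhuravlev, \emph{Modular forms and Hecke operators}, Transl. Math. Monogr. \textbf{145}, Amer. Math. Soc., 1995.

\bibitem[C]{C} C.-L.~Chai, \emph{Arithmetic minimal compactification of the Hilbert--Blumenthal moduli spaces}, Ann. of Math. \textbf{131} (1990), 541--554.

\bibitem[DDW]{DDW} S.~V.~Deo, M.~Dimitrov and G.~Wiese, \emph{Unramifiedness of weight $1$ Hilbert Hecke algebras}, Algebra Number Theory \textbf{18} (2024).

\bibitem[D]{D} F.~Diamond, \emph{Geometric weight-shifting operators on Hilbert modular forms in characteristic $p$}, J. Inst. Math. Jussieu \textbf{22} (2023); arXiv:2011.14128.

\bibitem[DK1]{DK1} F.~Diamond and P.~L.~Kassaei, \emph{Minimal weights of Hilbert modular forms in characteristic $p$}, Compos. Math. \textbf{153} (2017), 1769--1778; arXiv:1612.08725.

\bibitem[DK2]{DK2} F.~Diamond and P.~L.~Kassaei, \emph{The cone of minimal weights for mod $p$ Hilbert modular forms}, Int. Math. Res. Not. (2023); arXiv:2004.13227.

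\bibitem[DK3]{DK3} F.~Diamond and P.~L.~Kassaei, \emph{Cones of weights and minimal cones of the Goren--Oort strata in Hilbert modular varieties}, arXiv:2505.17523.

\bibitem[DS]{DS} F.~Diamond and S.~Sasaki, \emph{A Serre weight conjecture for geometric Hilbert modular forms in characteristic $p$}, J. Eur. Math. Soc. \textbf{25} (2023); arXiv:1712.03775.

\bibitem[FC]{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[F]{F} T.~Fujita, \emph{Vanishing theorems for semipositive line bundles}, in Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. \textbf{1016}, Springer, 1983, 519--528.

\bibitem[GK]{GK} W.~Goldring and J.-S.~Koskivirta, \emph{Divisibility of mod $p$ automorphic forms and the cone conjecture for certain Shimura varieties of Hodge-type}, arXiv:2211.16817.

\bibitem[GO]{GO} E.~Z.~Goren and F.~Oort, \emph{Stratifications of Hilbert modular varieties}, J. Algebraic Geom. \textbf{9} (2000), 111--154.

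\bibitem[J]{J} N.~Jochnowitz, \emph{A study of the local components of the Hecke algebra mod $l$}, Trans. Amer. Math. Soc. \textbf{270} (1982), 253--267.

\bibitem[M]{M} D.~Mumford, \emph{On the equations defining abelian varieties.~I}, Invent. Math. \textbf{1} (1966), 287--354.

\bibitem[TX]{TX} Y.~Tian and L.~Xiao, \emph{On Goren--Oort stratification for quaternionic Shimura varieties}, Compos. Math. \textbf{152} (2016), 2134--2220.

\bibitem[Y]{Y} D.~Yang, \emph{Ampleness of automorphic line bundles on $U(2)$ Shimura varieties}, arXiv:2309.00286.

\bibitem[Z]{Z} C.~Ziegler, \emph{Jacobi forms of higher degree}, Abh. Math. Sem. Univ. Hamburg \textbf{59} (1989), 191--224.

\end{thebibliography}

\end{document}
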